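\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Kinetic Stefan and filtration equations]{Continuity and discontinuity for kinetic filtration equations with rough coefficients and application to the Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the continuity of $u=\varphi(f)$ for bounded entropy solutions of $\partial_tf+v\cdot\nabla_xf=\nabla_v\cdot(A\nabla_v\varphi(f))+S$. The matrix $A$ is measurable and uniformly elliptic, and the non-decreasing Lipschitz function $\varphi$ may be constant on intervals. We prove that $u$ is continuous, with a uniform modulus, unless $\varphi$ has two degeneracies that face each other. In dimension $d\ge2$ this condition is also necessary within a class that contains all semialgebraic nonlinearities. In particular, the temperature in the kinetic Stefan problem is continuous when there are two phases, and it can be discontinuous as soon as there are three. The second fact has no parabolic counterpart.
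\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The kinetic Stefan problem}

This paper is about the equation
\begin{equation}\label{eq:main}
\partial_tf+v\cdot\nabla_xf=\nabla_v\cdot(A\nabla_vu)+S,\qquad u=\varphi(f),
\end{equation}
in an open set $\mathcal O$ of points $(t,x,v)\in\R\times\R^d\times\R^d$. The source $S$ is bounded. The matrix $A=A(t,x,v)$ is measurable and
\begin{equation}\label{eq:ell}
Ap\cdot p\ge\lambda|p|^2,\qquad |Ap|\le\Lambda|p|\qquad(p\in\R^d)
\end{equation}
for some $\lambda,\Lambda>0$. In the \emph{Stefan problem with $\ell+1$ phases}, $u$ is the temperature, $f$ is the enthalpy, and $\varphi$ is the inverse of the graph
\begin{equation}\label{eq:stefan}
\beta(u)=u+\sum_{i=1}^{\ell}L_i\,\mathcal H(u-a_i),\qquad a_1<\dots<a_\ell,\quad L_i>0,
\end{equation}
where $\mathcal H$ is the Heaviside graph, with $\mathcal H(0)=[0,1]$.

Write $Y=\partial_t+v\cdot\nabla_x$. An \emph{entropy solution} is a function $f\in L^\infty(\mathcal O)$ such that $\nabla_vu\in L^2(\mathcal O)$ and
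\begin{equation}\label{eq:entropy}
Y\Phi(f)+A\nabla_vu\cdot\nabla_vh(u)\le\nabla_v\cdot\big(h(u)A\nabla_vu\big)+h(u)S\quad\text{in }\mathcal D'(\mathcal O)
\end{equation}
whenever $h$ is Lipschitz and non-decreasing and $\Phi'=h\circ\varphi$. The choices $h=\pm1$ give \eqref{eq:main}, and smooth solutions satisfy \eqref{eq:entropy} with equality. Inequalities of this type are the usual framework for degenerate parabolic--hyperbolic equations \cite{Ca,CP}.

\begin{theorem}[Two phases and three phases]\label{thm:stefan}
Let $\varphi$ be given by \eqref{eq:stefan}.
\begin{enumerate}
\item If $\ell=1$, then for all $d\ge1$ and all $A$ satisfying \eqref{eq:ell}, the temperature of every entropy solution is continuous in $\mathcal O$.
\item If $\ell\ge2$ and $d\ge2$, then whatever the numbers $a_i$ and $L_i$, there are a symmetric matrix $A$ satisfying \eqref{eq:ell} and a stationary entropy solution with $S=0$ whose temperature is discontinuous.
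\end{enumerate}
\end{theorem}

\subsection{The continuity question and its background}

For functions independent of $x$, \eqref{eq:main} is the classical filtration equation. The question whether the temperature is continuous across a change of phase goes back to Ole\u{\i}nik \cite{Ol}. For two phases it was answered by Caffarelli and Evans \cite{CE}, DiBenedetto \cite{DB}, Sacks \cite{Sa} and Ziemer \cite{Zi}.

Nonlinearities with several degeneracies are harder. Two degenerate values appear in the flow of two immiscible fluids \cite{AD,Ur}. DiBenedetto and Vespri \cite{DV} proved continuity for every coercive maximal monotone graph, for the Laplacian in all dimensions and for general operators in dimension two. Gianazza and Vespri \cite{GV} treated measurable coefficients and any finite number of jumps, and Gianazza and Liao \cite{GL} obtained an explicit modulus. So in the parabolic Stefan problem, continuity does not depend on the number of phases.

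We ask the same question when the diffusion acts on the velocity only. The equation is then degenerate in two ways: there is no diffusion in $x$, and there is no diffusion at all where $\varphi'$ vanishes. To our knowledge the question had not been answered, even for two phases and $A=I$.

\subsection{Main results}

We always assume that
\begin{equation}\label{eq:phi}
\varphi:\R\to\R\ \text{ is non-decreasing, $1$-Lipschitz and onto.}
\end{equation}
For bounded solutions this covers every locally Lipschitz non-decreasing $\varphi$. Indeed, $\varphi$ can be changed outside the range of $f$, and a constant factor can be moved into $A$. We write $\beta(s)=\varphi^{-1}(s)=[\beta_-(s),\beta_+(s)]$.

A level $a$ is \emph{regular from above}, and a level $b$ is \emph{regular from below}, if respectively
\[
\limsup_{s\downarrow0}\frac{\beta_+(a+s)-\beta_-(a)}s<\infty,\qquad
\limsup_{s\downarrow0}\frac{\beta_+(b)-\beta_-(b-s)}s<\infty .
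\]
Two levels $a<b$ form a \emph{facing pair} if $a$ is not regular from above and $b$ is not regular from below. The kinetic cylinders are $Q_r=(-r^2,0)\times B_{r^3}\times B_r$.

\begin{theorem}[Continuity]\label{thm:cont}
Let $d\ge1$ and $M>0$, and assume that $[\varphi(-M),\varphi(M)]$ contains no facing pair. There is a function $\omega$ with $\omega(0+)=0$, depending only on $d,\lambda,\Lambda,\varphi,M$, such that every entropy solution in $Q_1$ with $|f|\le M$ and $|S|\le M$ satisfies
\[
\osc_{Q_r}u\le\omega(r)\qquad(0<r\le1).
\]
Under the same bounds in an open set $\mathcal O$, the function $u$ has a continuous representative.
\end{theorem}

The assumption holds in particular if $\beta$ is locally Lipschitz away from one level, whatever its behaviour at that level.

For the converse we consider two kinds of behaviour to the right of a level $a$, for some $s_0>0$:
\begin{itemize}
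\item[(J)] $\beta_-(a)<\beta_+(a)$, and $\beta'(a+s)$ is bounded for $0<s<s_0$;
\item[(P)] $c\,s^{q-1}\le\beta'(a+s)\le Cs^{q-1}$ for a.e.\ $s\in(0,s_0)$, with $0<q<1$ and $c,C>0$.
\end{itemize}
The conditions to the left of a level $b$ are the symmetric ones.

\begin{theorem}[Discontinuous steady states]\label{thm:disc}
Let $d\ge2$ and $a<b$. Assume that $\beta$ is locally Lipschitz on $(a,b)$, satisfies \textup{(J)} or \textup{(P)} to the right of $a$, and satisfies \textup{(J)} or \textup{(P)} to the left of $b$. Then there are a symmetric matrix $A(x,v)$ satisfying \eqref{eq:ell} for some $\lambda,\Lambda$, and a stationary entropy solution in $Q_1$ with $S=0$, such that $a\le u\le b$ and, with $v'=(v_1,v_2)$,
\begin{equation}\label{eq:pinch}
u\le a+C\frac{|v'|^3}{|x_1|}\quad\text{for }x_1<0,\qquad
u\ge b-C\frac{|v'|^3}{|x_1|}\quad\text{for }x_1>0 .
\end{equation}
Hence $u$ has oscillation $b-a$ near every point of $Q_1\cap\{x_1=0,\ v'=0\}$.
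\end{theorem}

Call $\beta$ \emph{piecewise power-like} if it is locally Lipschitz outside a finite set and if, on each side of each point of this set, $\beta'$ is either bounded or as in (P). Jumps are allowed at these points. By Puiseux expansion, this includes every semialgebraic $\varphi$ satisfying \eqref{eq:phi}.

\begin{corollary}[A necessary and sufficient condition]\label{cor:iff}
Let $d\ge2$ and let $\beta$ be piecewise power-like. Then $u$ is continuous for all entropy solutions and all measurable uniformly elliptic $A$ if and only if there is no facing pair.
\end{corollary}

\begin{remark}
Take $\varphi(f)=f^2/2-f^3/3$ on $[0,1]$. Theorem~\ref{thm:disc} shows that
\[
\partial_tf+v\cdot\nabla_xf=\nabla_v\cdot\big(f(1-f)A\nabla_vf\big)
\]
has a discontinuous solution $0\le f\le1$ for a suitable $A$. With the diffusivity $f$ or $1-f$ in place of $f(1-f)$, all entropy solutions with values in $[0,1]$ are continuous by Theorem~\ref{thm:cont}.
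\end{remark}

\subsection{Comments and related results}

For $\varphi(f)=f$, local boundedness is due to Pascucci and Polidoro \cite{PP}. H\"older continuity is due to Wang and Zhang \cite{WZ} and to Golse, Imbert, Mouhot and Vasseur \cite{GIMV}; a quantitative proof is given in \cite{GM}. Diffusions that are nonlinear in the gradient are studied in \cite{GN,DNZ}. For $A=I$ and nonlinearities of porous medium or fast diffusion type, recent papers construct the fundamental solution \cite{BCD}, treat existence and diffusion limits \cite{BDM}, and give well-posedness and Besov estimates \cite{HWZ}.

The proof of Theorem~\ref{thm:cont} is organised around the alternative of the parabolic theory \cite{CE,DB}. Either $u$ is far from its degenerate extreme value on most of a cylinder, or one works near the other extreme value, which is regular. The kinetic difficulty is that the equation transports $f$, while the energy controls only $\nabla_vu$. The transported quantity therefore has no velocity regularity that could be transferred to $x$. We use velocity averaging \cite{GLPS} for the entropy alone, and return to $u$ through a one-sided bound. Our averaging lemma is proved by the frequency splitting of DiPerna, Lions and Meyer \cite{DLM}. The intermediate-value lemma adapts the compactness argument of \cite{GIMV}.

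The example rests on the choice of $A$. For $x_1<0$ the diffusion is strong along circles that surround $v'=0$ but lie almost entirely in $\{v_1>0\}$. On average, these circles carry particles towards the plane $x_1=0$. For $x_1>0$ the picture is reflected. A degenerate level is transported all the way to the plane, and two facing levels meet there. The matrix depends only on the sign of $x_1$ and on the direction of $v'$.

The modulus $\omega$ is not explicit. We do not decide whether a facing pair can produce a discontinuity when $d=1$ or when $A$ is continuous.

\subsection{Outline}

Section~\ref{sec:av} contains the averaging lemma. In Section~\ref{sec:dg} we turn information in measure into pointwise bounds, for every $\varphi$. Theorem~\ref{thm:cont} is proved in Section~\ref{sec:cont}. Barriers are built in Section~\ref{sec:barrier} and used in Section~\ref{sec:disc} to prove Theorem~\ref{thm:disc}, Corollary~\ref{cor:iff} and Theorem~\ref{thm:stefan}. One computation is left to the appendix.

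\subsection{Notation}

Suprema and oscillations are essential ones. We fix an even, non-negative $\psi\in C_c^\infty(B_1)$ with integral one, put $\psi_\rho=\rho^{-d}\psi(\cdot/\rho)$, and write $*_v$ for convolution in $v$.

The class of entropy solutions is invariant under the maps $(t,x,v)\mapsto(t_0+t,x_0+x+tv_0,v_0+v)$. It is invariant under $(t,x,v)\mapsto(r^2t,r^3x,rv)$, with $S$ multiplied by $r^2$. It is also invariant under
\begin{equation}\label{eq:affine}
(f,u,S)\mapsto\Big(\frac{f-y_0}k,\frac{u-a}k,\frac Sk\Big),\qquad k\ne0,
\end{equation}
which replaces $\varphi$ by another function satisfying \eqref{eq:phi}.

\section{Velocity averaging with measure sources}\label{sec:av}

The following form of the averaging lemma keeps track of the size of the velocity window.

\begin{lemma}[Averaging over small windows]\label{lem:av}
Let $F\in L^2$, $G\in L^1$ and a finite measure $\mu$ be compactly supported in $\R^{1+d}\times\overline{B_R}$, with $YF=\nabla_v\cdot G+\mu$. For $0<\rho\le1/2$,
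\[
\psi_\rho*_vF=\Gamma_\rho*F+F_1+F_2,
\]
where $\Gamma_\rho$ is a Schwartz function on $\R^{1+2d}$ independent of $F$, and
\[
\|\Gamma_\rho\|_{L^2}^2\le C\rho^{-m_0},\qquad
\|F_1\|_{L^1}\le C\rho\big(\|G\|_{L^1}+\|\mu\|\big),\qquad
\|F_2\|_{L^2}\le C\rho\|F\|_{L^2}.
\]
Here $m_0=m_0(d)$ and $C=C(d,R)$.
\end{lemma}

\begin{proof}
Let $\zeta=(\zeta_0,\zeta')$ be dual to $(t,x)$, let $D=-i\nabla_{t,x}$, and put $l(\zeta,v)=\zeta_0+v\cdot\zeta'$. Choose a smooth $p_0(\zeta)$ equal to $1$ on $B_1$ and supported in $B_2$. Then $p=p_0(\cdot/2)-p_0$ is supported in $\{1\le|\zeta|\le4\}$, and
\[
1=p_0(2^{-j_0}\zeta)+\sum_{j\ge j_0}p(2^{-j}\zeta).
\]
Set $\delta_j=2^{-j/(d+5)}$ and let $j_0$ be the least integer with $\delta_{j_0}\le\rho^4$. Let $\Gamma_\rho$ be the kernel of $\psi_\rho*_vp_0(2^{-j_0}D)$. Its squared $L^2$ norm is $C2^{j_0(d+1)}\rho^{-d}\le C\rho^{-m_0}$.

Let $0\le\chi_0\le1$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define
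\[
p_j=p\,\chi_0(l/\delta_j),\qquad g_j=p\,\frac{1-\chi_0(l/\delta_j)}{il}.
\]
Then
\begin{equation}\label{eq:split}
p(2^{-j}D)F=p_j(2^{-j}D,v)F+2^{-j}g_j(2^{-j}D,v)(\nabla_v\cdot G+\mu).
\end{equation}

\smallskip\noindent\textbf{The resonant part.}
Let $|\zeta|\ge1$ and $E=\{|v|\le R:|l(\zeta,v)|\le2\delta_j\}$. If $E$ is not empty, then $|\zeta'|\ge c(R)$, since $2\delta_j\le1/8$. So $E$ lies in a slab of width $C\delta_j$, and $\psi_\rho*\un_E\le C\delta_j/\rho$. The inequality $|\psi_\rho*(\un_Eg)|^2\le(\psi_\rho*\un_E)(\psi_\rho*|g|^2)$ and Plancherel's theorem give
\[
\|\psi_\rho*_vp_j(2^{-j}D,v)F\|_{L^2}\le C(\delta_j/\rho)^{1/2}\|F\|_{L^2}.
\]

\smallskip\noindent\textbf{The non-resonant part.}
For $|v|\le R$, the derivatives of order $k$ of $g_j$ in $(\zeta,v)$ are bounded by $C\delta_j^{-k-1}$. Hence the kernels of $g_j$ and $\nabla_vg_j$ are bounded by $C\delta_j^{-d-4}(1+|(t,x)|)^{-d-2}$. Write $g_j\nabla_v\cdot G=\nabla_v\cdot(g_jG)-\nabla_vg_j\cdot G$, and let the divergence fall on $\psi_\rho$. After convolution with $\psi_\rho$, the last term of \eqref{eq:split} has $L^1$ norm at most
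\[
C\rho^{-1}2^{-j}\delta_j^{-d-4}\big(\|G\|_{L^1}+\|\mu\|\big)=C\rho^{-1}\delta_j\big(\|G\|_{L^1}+\|\mu\|\big).
\]
Summing the two bounds over $j\ge j_0$ gives $F_2$ and $F_1$.
\end{proof}

\begin{lemma}[Compactness of averages]\label{lem:compact}
Let $(F_n,G_n,\mu_n)$ be as in Lemma~\ref{lem:av}, with supports in a fixed compact set and with bounded norms. Then $\psi_\rho*_vF_n$ is relatively compact in $L^1$ for each $\rho>0$.
\end{lemma}

\begin{proof}
As $\rho'\to0$, the function $\psi_\rho*_v\psi_{\rho'}*_vF_n$ tends to $\psi_\rho*_vF_n$ in $L^1$, uniformly in $n$. By Lemma~\ref{lem:av}, it is within $C\rho'$ in $L^1+L^2$ of $\psi_\rho*_v\Gamma_{\rho'}*F_n$. For fixed $\rho'$, this last sequence is bounded and equicontinuous.
\end{proof}

\section{Pointwise bounds from small level sets}\label{sec:dg}

The result of this section holds for every $\varphi$ satisfying \eqref{eq:phi}.

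\begin{proposition}[A first De Giorgi lemma]\label{prop:dg}
For $K\ge1$ there is $\nu(K)>0$, depending only on $K,d,\lambda,\Lambda$, with the following property. Let $k\in\R$ and let $f$ be an entropy solution in $Q_1$ with $|S|\le1$ and $f\ge\beta_-(k)-K$. Then
\[
|\{u<k\}\cap Q_1|\le\nu(K)\quad\Longrightarrow\quad u\ge k-\tfrac12\ \text{ in }Q_{1/2}.
\]
\end{proposition}

\subsection{The local entropy estimate}

Put $w=(k-u)_+$ and $\Phi_k(y)=\int_y^\infty(k-\varphi(y'))_+\dd y'$. Since $\varphi$ is non-decreasing and $1$-Lipschitz,
\begin{equation}\label{eq:Phi}
\tfrac12w^2\le\Phi_k(f)\le w\,(\beta_-(k)-f)_+ .
\end{equation}
With $h(s)=-(k-s)_+$, inequality \eqref{eq:entropy} gives
\begin{equation}\label{eq:sub}
Y\Phi_k(f)+\lambda|\nabla_vw|^2\le\nabla_v\cdot(wA\nabla_vw)+w|S|.
\end{equation}
A \emph{cut-off for $Q_r$} is a smooth function $0\le\chi\le1$ with compact support in $(-r^2,0]\times B_{r^3}\times B_r$. In the next lemma, all functions are extended by zero outside $Q_r$.

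\begin{lemma}[Local entropy estimate]\label{lem:energy}
Let $f$ be an entropy solution in $Q_r$ and $\chi$ a cut-off for $Q_r$. Set
\[
F=\chi^2\Phi_k(f),\qquad G=\chi^2wA\nabla_vw,\qquad
H=\Phi_k(f)|Y\chi^2|+\frac{2\Lambda^2}\lambda w^2|\nabla_v\chi|^2+\chi^2w|S|.
\]
Then $YF=\nabla_v\cdot G+\mu$ in $\R^{1+2d}$, and
\[
\|\mu\|\le2\int_{Q_r}H,\qquad \int_{Q_r}\chi^2|\nabla_vw|^2\le\frac2\lambda\int_{Q_r}H .
\]
\end{lemma}

\begin{proof}
Multiply \eqref{eq:sub} by $\chi^2$ and use Young's inequality. This gives
\[
YF+\tfrac\lambda2\chi^2|\nabla_vw|^2\le\nabla_v\cdot G+H\qquad\text{for }t<0.
\]
Now multiply by non-increasing functions of $t$ that converge to $\un_{t<0}$. Since $F\ge0$, the inequality extends to $\R^{1+2d}$. Thus $\mu=H-\mu_0$ with a compactly supported measure $\mu_0\ge\frac\lambda2\chi^2|\nabla_vw|^2$. Integration shows that $\mu_0$ has mass $\int H$.
\end{proof}

\subsection{The iteration}

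\begin{proof}[Proof of Proposition~\ref{prop:dg}]
Let
\[
k_n=k-\tfrac12+2^{-n-1},\qquad r_n=\tfrac12+2^{-n-1},\qquad E_n=\{u<k_n\}\cap Q_{r_n},\qquad y_n=|E_n|.
\]
Take a cut-off $\chi$ for $Q_{r_n}$, equal to $1$ on $Q_{r_{n+1}}$, with first derivatives bounded by $C2^n$. We apply Lemma~\ref{lem:energy} at the level $k_n$, and put $g=\chi w$.

\smallskip\noindent\textbf{Linear bounds.}
We have $w\le K$ and $\Phi_{k_n}(f)\le K^2$, and in $Q_{r_n}$ both functions vanish outside $E_n$. So $\int H\le C4^ny_n$. Using the Cauchy--Schwarz inequality for $G$, we get
\begin{equation}\label{eq:linear}
\|F\|_{L^1}+\|F\|_{L^2}^2+\|G\|_{L^1}+\|\mu\|+\|\nabla_vg\|_{L^2}^2\le C4^ny_n .
\end{equation}

\smallskip\noindent\textbf{The superlinear bound.}
On $E_{n+1}$ we have $g\ge\tau:=2^{-n-2}$. By Jensen's inequality and \eqref{eq:Phi}, $(\psi_\rho*_vg)^2\le2\,\psi_\rho*_vF$. Therefore
\[
E_{n+1}\subset\{|g-\psi_\rho*_vg|\ge\tau/2\}\cup\{\psi_\rho*_vF\ge\tau^2/8\}.
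\]
For the first set we use $\|g-\psi_\rho*_vg\|_{L^2}\le\rho\|\nabla_vg\|_{L^2}$. For the second we use Lemma~\ref{lem:av} and $\|\Gamma_\rho*F\|_{L^2}\le\|\Gamma_\rho\|_{L^2}\|F\|_{L^1}$. Chebyshev's inequality and \eqref{eq:linear} give
\[
y_{n+1}\le C^{n+1}\big(\rho\,y_n+\rho^{-m_0}y_n^2\big)\qquad(0<\rho\le\tfrac12).
\]
We may assume that $0<y_n\le y_0\le2^{-m_0-1}$, and take $\rho=y_n^{1/(m_0+1)}$. Then $y_{n+1}\le2C^{n+1}y_n^{1+1/(m_0+1)}$. Hence $y_n\to0$ if $y_0$ is small enough, which is the conclusion.
\end{proof}

\section{Intermediate values and continuity}\label{sec:cont}

\subsection{An intermediate-value lemma at a regular level}

In the next lemma the regular level is $0$. No bound on $\beta'$ is assumed, and the jumps of $\beta$ may accumulate at $0$.

\begin{lemma}[Intermediate values]\label{lem:ivl}
Let $K\ge1$, $\nu>0$, $0<r\le1/2$, and put $R=2r^{-2}$ and $Q^-=Q_1\cap\{t<-2r^2\}$. There is $\vartheta\in(0,1/2)$, depending only on $K,\nu,r,d,\lambda,\Lambda$, with the following property. Assume that
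\[
\beta_-(0)=0,\qquad \beta_+(s)\le Ks\quad(0<s\le1).
\]
Let $f$ be an entropy solution in $Q_{2R}$ with $f\ge-\vartheta$, $|S|\le\vartheta$ and
\[
|\{u\ge1\}\cap Q^-|\ge\nu,\qquad |\{u<\vartheta\}\cap Q_r|\ge\nu .
\]
Then $|\{\vartheta\le u<1\}\cap Q_{2R}|\ge\vartheta$.
\end{lemma}

\begin{proof}
Suppose that the statement fails along $\vartheta_n\to0$, with data $\varphi_n,A_n,S_n,f_n,u_n$. Let $w_n=(1-u_n)_+$, and let $\Phi^n_k$ be the entropies built from $\varphi_n$. Fix a cut-off $\chi$ for $Q_{2R}$ equal to $1$ on $Q_R$, and put $F_n=\chi^2\Phi^n_1(f_n)$.

\smallskip\noindent\textbf{The gradients tend to zero in $L^1$.}
We have $u_n\ge-\vartheta_n$. By \eqref{eq:Phi}, $w_n$ and $F_n$ are uniformly bounded, and $\Phi^n_{\vartheta_n}(f_n)\le C\vartheta_n^2$. Lemma~\ref{lem:energy} at the levels $1$ and $\vartheta_n$ gives
\[
\|\chi\nabla_vw_n\|_{L^2}\le C,\qquad \|\chi\nabla_v(\vartheta_n-u_n)_+\|_{L^2}\le C\vartheta_n .
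\]
Use the first bound on $\{\vartheta_n\le u_n<1\}$, which has measure less than $\vartheta_n$, and the second on $\{u_n<\vartheta_n\}$. We obtain
\begin{equation}\label{eq:gradzero}
\|\chi\nabla_vw_n\|_{L^1}\to0 .
\end{equation}

\smallskip\noindent\textbf{Strong convergence.}
Let $c_n=\Phi_1^n(0)\le K$. On $\{u_n\ge1\}$ we have $F_n=w_n=0$. On $\{u_n<\vartheta_n\}$ we have $|f_n|\le K\vartheta_n$, so that $\Phi^n_1(f_n)=c_n+O(\vartheta_n)$ and $w_n=1+O(\vartheta_n)$. The remaining set has measure tending to zero. Hence
\begin{equation}\label{eq:close}
\|F_n-c_n\chi^2w_n\|_{L^1}\to0 .
\end{equation}
With \eqref{eq:gradzero}, this gives $\|F_n-\psi_\rho*_vF_n\|_{L^1}\le C\rho+o(1)$. By Lemmas~\ref{lem:energy} and~\ref{lem:compact}, a subsequence of $F_n$ converges in $L^1$ to some $F\ge0$.

\smallskip\noindent\textbf{Transport of the limit.}
By \eqref{eq:gradzero} and \eqref{eq:close}, $F$ does not depend on $v$ in $Q_R$. By \eqref{eq:sub} and \eqref{eq:gradzero}, $YF\le0$ there. Consequently
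\[
(\partial_t+v_0\cdot\nabla_x)F\le0\quad\text{in }(-R^2,0)\times B_{R^3}\qquad\text{for every }v_0\in B_R .
\]
Let $(t^-,x^-)$ and $(t^+,x^+)$ be Lebesgue points of $F$ in the projections of $Q^-$ and $Q_r$. Then $t^+-t^->r^2$ and $|x^+-x^-|<2$, so the segment joining them has speed less than $R$. Mollifying in $(t,x)$, we find $F(t^+,x^+)\le F(t^-,x^-)$.

Each $F_n$ vanishes on a subset of $Q^-$ of measure at least $\nu$. By strong convergence, so does $F$. Thus $F=0$ in $Q_r$. But $F_n\ge1/8$ on $\{u_n<\vartheta_n\}\cap Q_r$, so $\int_{Q_r}F\ge\nu/8$. This is a contradiction.
\end{proof}

\subsection{Reduction of the oscillation}

\begin{proposition}[Reduction near a non-facing pair]\label{prop:osc}
Let $M>0$, and let $a<b$ not be a facing pair. There are $\eps>0$ and $0<r'<1<R'$ such that every entropy solution in $Q_{R'}$ with
\[
|f|\le M,\qquad |S|\le\eps,\qquad a-\eps\le u\le b+\eps
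\]
satisfies $\osc_{Q_{r'}}u\le b-a-3\eps$.
\end{proposition}

\begin{proof}
After a change of sign, we may assume that $a$ is regular from above. Put $h_0=(b-a)/2$ and $c=a+h_0$. Choose $K\ge1$ and $s_0\le h_0$ such that $\beta_+(a+s)-\beta_-(a)\le Ks$ for $0<s\le s_0$.

\smallskip\noindent\textbf{Choice of the constants.}
With the notation of Proposition~\ref{prop:dg}, let
\[
\nu_1=\nu\Big(1+\frac{M+|\beta_+(c)|}{h_0}\Big),\qquad \nu_2=\nu(K+1).
\]
Choose $r\le1/2$ with $|Q_1\setminus Q^-|\le\nu_1/2$. Put $\nu=\min(\nu_1/2,\nu_2r^{4d+2})$, and take $R$ and $\vartheta$ from Lemma~\ref{lem:ivl}. Fix an integer $I>|Q_{2R}|/\vartheta$ and let $k_i=\vartheta^is_0$. Since $\beta_-$ is left-continuous, there is $\eps>0$ with
\[
\eps\le\vartheta k_I/8,\qquad \beta_-(a)-\beta_-(a-\eps)\le\vartheta k_I .
\]
Set $R'=2R$ and $r'=r/2$.

\smallskip\noindent\textbf{First alternative.}
Suppose that $|\{u>c\}\cap Q_1|\le\nu_1$. Apply Proposition~\ref{prop:dg} to $-f/h_0$ at the level $-c/h_0$. It gives $u\le b-h_0/2\le b-k_I/2$ in $Q_{1/2}$.

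\smallskip\noindent\textbf{Second alternative.}
Otherwise $|\{u>c\}\cap Q^-|\ge\nu$. For $0\le i\le I$ consider, as in \eqref{eq:affine},
\[
f_i=\frac{f-\beta_-(a)}{k_i},\qquad u_i=\frac{u-a}{k_i}.
\]
These functions satisfy all the assumptions of Lemma~\ref{lem:ivl}, except perhaps the one on $Q_r$. If that one held for every $i<I$, the $I$ disjoint sets $\{k_{i+1}\le u-a<k_i\}\cap Q_{2R}$ would each have measure at least $\vartheta$. This is impossible. So for some $1\le i\le I$,
\[
|\{u_i<1\}\cap Q_r|<\nu\le\nu_2r^{4d+2}.
\]
Proposition~\ref{prop:dg}, rescaled to $Q_r$, gives $u_i\ge1/2$ in $Q_{r/2}$. Hence $u\ge a+k_I/2$ there.

In both cases $\osc_{Q_{r'}}u\le b-a+\eps-k_I/2\le b-a-3\eps$.
\end{proof}

\subsection{Proof of the continuity estimate}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Fix $\eta>0$. The pairs $(a,b)$ in $[\varphi(-M),\varphi(M)]$ with $b-a\ge\eta$ form a compact set. Cover it by finitely many squares $(a-\eps,a+\eps)\times(b-\eps,b+\eps)$, where $\eps=\eps(a,b)$ comes from Proposition~\ref{prop:osc}. Let $\eps_*$ and $r_*$ be the least of the corresponding $\eps$ and $r'$, and let $R_*$ be the largest $R'$.

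Consider a solution in $Q_{R_*}$ with $|f|\le M$, $|S|\le\eps_*$ and oscillation at least $\eta$. The pair $(\inf u,\sup u)$ lies in one of the squares, so
\[
\osc_{Q_{r_*}}u\le b-a-3\eps\le\osc_{Q_{R_*}}u-\eps_* .
\]
Now let $f$ be as in the theorem. Take $\varrho_0\le1$ with $\varrho_0^2M\le\eps_*$, and put $\varrho_j=\varrho_0(r_*/R_*)^j$. By scaling, $\osc_{Q_{\varrho_j}}u$ decreases by at least $\eps_*$ at each step, as long as it is at least $\eta$. It is at most $2M$ at the start, so it is less than $\eta$ once $j>2M/\eps_*$. This defines $\omega$.

Finally, a point $(t_0,x_0,v_0)\in\mathcal O$ lies in the open cylinder obtained by translating $Q_r$ to $(t_0+r^2/2,\,x_0+r^2v_0/2,\,v_0)$. By the invariances, the oscillation of $u$ on this cylinder tends to zero with $r$. So $u$ has a continuous representative.
\end{proof}

\section{Self-similar barriers}\label{sec:barrier}

From now on the assumptions of Theorem~\ref{thm:disc} hold. We work with $x\in(-1,1)$ and $v\in\R^2$. Let $f_-=\beta_-(a)$ and $f_+=\beta_+(b)$, and define on $[f_-,f_+]$
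\[
\varphi_n(y)=\varphi(y)-\tfrac1n(\beta_+(a)-y)_++\tfrac1n(y-\beta_-(b))_+ .
\]
This function is strictly increasing and $1$-Lipschitz, and $\varphi_n\to\varphi$ uniformly. Its inverse $\beta_n$ is absolutely continuous on an interval $[a_n,b_n]\supset[a,b]$. It equals $\beta$ on $(a,b)$ and has slope $n$ outside.

\begin{proposition}[Upper barriers]\label{prop:barrier}
There are a symmetric uniformly elliptic matrix $A^-(v)$, constants $R_0$ and $C$, and functions $\bar f_n$ with values in $[f_-,f_+]$, such that the following holds with $\bar u_n=\varphi_n(\bar f_n)$.
\begin{enumerate}
\item $\bar f_n=f_+$ if $x\ge0$ or $|v|\ge R_0$, and $\bar u_n\le a+C|v|^3/|x|$ if $x<0$.
\item $\bar f_n(\cdot,v)$ is absolutely continuous for $v\ne0$, $v_1\partial_x\bar f_n\in L^1$, and each $\bar u_n(x,\cdot)$ is Lipschitz.
\item There are $r_n\ge0$ with $\|r_n\|_{L^1}\to0$ such that, for a.e.\ $x<0$,
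\[
\nabla_v\cdot(A^-\nabla_v\bar u_n)\le v_1\partial_x\bar f_n+r_n\qquad\text{in }\mathcal D'(\R^2).
\]
\end{enumerate}
\end{proposition}

In this section we take $a=0$ and $s_0<b$. In case (J) we put $q=1$ and $L=\beta_+(0)-\beta_-(0)$. Since $\beta_n'\ge1$, in both cases there are $c_1,C_1>0$, independent of $n$, such that almost everywhere
\begin{equation}\label{eq:betaprime}
\beta_n'(s)\ge c_1s^{q-1}\ \text{ on }(0,b_n),\qquad \beta_n'(s)\le C_1s^{q-1}\ \text{ on }(0,s_0).
\end{equation}
We also set $c_0=\frac12(f_+-f_-)^{-1}$ and $w_*=2(b+f_+-f_-)$, so that $w_*\ge2b_n$.

\subsection{The coefficients}

Let $0<\delta\le1/2$, to be chosen later. Parametrise the unit circle centred at $(1-\delta,0)$ by twice the area swept from the origin:
\[
P(\theta)=(1-\delta+\cos\tau,\ \sin\tau),\qquad \theta=\tau+(1-\delta)\sin\tau\in\R/2\pi\mathbb Z .
\]
Then $P$ is smooth and $\det(P,P')=1$. We represent $\theta$ in $[-\pi,\pi]$. Since $\pi/2+1-\delta>2$,
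\begin{equation}\label{eq:P}
-\delta\le P_1\le2\ \text{ everywhere},\qquad P_1\ge\tfrac12\ \text{ for }|\theta|\le2 .
\end{equation}
Each $v\ne0$ is uniquely of the form $v=NP(\theta)$ with $N>0$. We have $\delta N\le|v|\le2N$ and $\mathrm dv=N\dd N\dd\theta$. For a constant $\kappa\ge1$, define
\[
A^-(v)=P\otimes P+\kappa\,P'\otimes P' .
\]
This matrix is positive definite and continuous in $\theta$, hence uniformly elliptic.

For $x<0$ introduce the similarity variables
\[
\xi=\frac N{(3|x|)^{1/3}},\qquad \sigma=\log\xi .
\]
For functions of $(\sigma,\theta)$ write $\cL U=U_{\sigma\sigma}+\kappa U_{\theta\theta}$ and $|\nabla U|^2=U_\sigma^2+\kappa U_\theta^2$. At fixed $x$ we have $\partial_\sigma=NP\cdot\nabla_v$, $\partial_\theta=NP'\cdot\nabla_v$ and $\mathrm dv=N^2\dd\sigma\dd\theta$. Also $\partial_x\sigma=1/(3|x|)$. Therefore
\begin{equation}\label{eq:cyl}
\nabla_v\cdot(A^-\nabla_vU)-v_1\partial_xE=N^{-2}\big(\cL U-\xi^3P_1E_\sigma\big)
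\end{equation}
for functions $U$ and $E$ of $(\sigma,\theta)$.

\subsection{The phase function}

The barrier will be a function of one quantity $W(\sigma,\theta)$, which is constructed explicitly in the appendix.

\begin{lemma}[Phase function]\label{lem:W}
There are constants $\kappa,\xi_0,C_0$ and a function $W=\Psi(Z)$, all independent of $n$ and $\delta$, with the following properties. The function $Z(\sigma,\theta)$ is smooth, and $Z_\sigma>0$ on $\{Z\ge0\}$. The function $\Psi$ vanishes at $0$ and is linear on $(-\infty,0]$, and $\Psi'$ is positive and locally absolutely continuous. Moreover:
\begin{itemize}
\item[(a)] $W>w_*$ for $\xi\ge\xi_0$, and $|W|+|\nabla W|\le C_0\xi^3$ for $\xi\le\xi_0$.
\item[(b)] On $\{0<W\le w_*\}$ we have $W_\sigma\ge W/C_0$ and
\[
\cL W\le\begin{cases}\frac12c_1\,\xi^3W^{q-1}W_\sigma&\text{if }|\theta|\le2,\\[1mm]
-C_0^{-1}\,\xi^3W^{q-1}W_\sigma&\text{if }|\theta|>2.\end{cases}
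\]
\item[(c)] In case \textup{(P)}, $W>0$ everywhere. In case \textup{(J)}, on $\{W<0\}$ we have $\xi<1$ and
\[
\cL W\le C_0\xi^3,\qquad L^{-1}|\nabla W|^2-\xi^3P_1W_\sigma\le8\xi^3|W| .
\]
\end{itemize}
\end{lemma}

\subsection{Construction of the barriers}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
Take $\kappa$ and $W$ from Lemma~\ref{lem:W}. Then fix $\delta\le1/2$ so that
\begin{equation}\label{eq:delta}
\delta\,C_0C_1\le1,\qquad \delta\,\xi_0^3\le c_0s_0/C_0 .
\end{equation}

\smallskip\noindent\textbf{The profile.}
For $w\ge0$ let $\Theta$ solve
\[
\Theta'=1-c_0\big(\beta_n(\Theta)-\beta_n(s_0)\big)_+,\qquad\Theta(0)=0 .
\]
The right-hand side is a continuous function of $\Theta\in[0,b_n]$ with values in $[\frac12,1]$. So $\Theta$ reaches $b_n$ at some $w_n\le w_*$, and we set $\Theta=b_n$ for $w\ge w_n$. In case (J) we also set $\Theta(w)=\frac Ln(e^{nw/L}-1)$ for $w<0$.

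Let $\cE=\beta_n\circ\Theta$. For $w\ge0$ the function $\Theta$ is concave and $\Theta(w)\le w$. Moreover,
\[
\begin{array}{ll}
\Theta'=e^{nw/L},\quad \cE'=ne^{nw/L},\quad\Theta''=L^{-1}\cE'&\text{for }w<0,\\[1mm]
\Theta(w)=w&\text{for }0\le w\le s_0,\\[1mm]
\Theta''=-c_0\,\cE'&\text{for }s_0<w<w_n .
\end{array}
\]
The derivative $\Theta'$ is locally absolutely continuous, except for a downward jump at $w_n$.

Define $\bar f_n=\cE(W)$ for $x<0$ and $\bar f_n=f_+$ for $x\ge0$. Then $\bar u_n=\Theta(W)$ for $x<0$. Property (1) and the Lipschitz property in (2) follow from Lemma~\ref{lem:W}(a). For $v\ne0$, the function $\bar f_n(\cdot,v)$ is constant near $x=0$. The function $\cE(W)$ is smooth on $\{W<0\}$, with $\sigma$-derivative bounded by $Cn$. On $\{W\ge0\}$ it is monotone and locally absolutely continuous in $\sigma$, and it is constant for $\xi\ge\xi_0$. Hence $\xi^3\partial_\sigma\cE(W)\in L^1(\mathrm d\sigma\dd\theta)$, and (2) follows.

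\smallskip\noindent\textbf{The differential inequality.}
Near $\{Z\ge0\}$ we can use $Z$ as a coordinate, so the chain rule holds in the sense of distributions. The distribution $\cL\Theta(W)-\xi^3P_1\partial_\sigma\cE(W)$ is the sum of a non-positive measure on $\{W=w_n\}$ and of the function
\[
\mathcal R=\Theta'\,\cL W+\Theta''|\nabla W|^2-\cE'\,\xi^3P_1W_\sigma .
\]
This function vanishes on $\{W>w_n\}$. We estimate it in four regions, using \eqref{eq:betaprime}, \eqref{eq:P}, \eqref{eq:delta} and Lemma~\ref{lem:W}.

If $0<W<w_n$ and $|\theta|\le2$, then $\Theta''\le0$ and $\cE'=\beta_n'(\Theta)\Theta'\ge c_1W^{q-1}\Theta'$. Hence
\[
\mathcal R\le\Theta'\big(\cL W-\tfrac12c_1\xi^3W^{q-1}W_\sigma\big)\le0 .
\]
If $0<W<s_0$ and $|\theta|>2$, then
\[
\mathcal R\le\cL W+\delta C_1\xi^3W^{q-1}W_\sigma\le0 .
\]
If $s_0<W<w_n$ and $|\theta|>2$, then $\cL W\le0$ and $W_\sigma\ge s_0/C_0$. Hence
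\[
\mathcal R\le-\cE'W_\sigma\big(c_0W_\sigma-\delta\xi^3\big)\le0 .
\]
If $W<0$, then
\[
\mathcal R\le\xi^3e^{nW/L}\big(C_0+8n|W|\big)\le C\xi^3e^{nW/(2L)} .
\]
Since $\{W<0\}\subset\{\xi<1\}$, dominated convergence gives $\int\mathcal R_+\dd\sigma\dd\theta\to0$ as $n\to\infty$.

Set $r_n=N^{-2}\mathcal R_+$ for $x<0$, and $r_n=0$ for $x\ge0$. Then $\|r_n\|_{L^1}\to0$, and \eqref{eq:cyl} gives (3) in $\R^2\setminus\{0\}$. For fixed $x$, the flux $A^-\nabla_v\bar u_n$ is bounded and the right-hand side is integrable. Cutting off the test functions on a shrinking disc around $v=0$ therefore extends the inequality to $\R^2$.
\end{proof}

\section{Discontinuous steady states}\label{sec:disc}

Apply Proposition~\ref{prop:barrier} also to the nonlinearity $-\varphi(-\cdot)$, and reflect by $(x,v,f)\mapsto(-x,-v,-f)$. This gives a matrix $A^+(v)$ and lower barriers $\underline f_n$, with error terms $\underline r_n$. They equal $f_-$ for $x\le0$, and $\varphi_n(\underline f_n)\ge b-C|v|^3/x$ for $x>0$. We set
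\[
A(x,v)=A^\pm(v),\qquad f_*(x)=f_\pm\qquad\text{for }\pm x>0 .
\]
Let $B\subset\R^2$ be a centred disc whose radius exceeds $1$ and both values of $R_0$, and let $\Omega=(-1,1)\times B$. We construct a solution in $\Omega$ by injecting the state $f_-$ at $x=-1$ and the state $f_+$ at $x=1$.

\subsection{An order-preserving approximation}

We replace the diffusion by its Yosida approximation, a device close to the scheme of \cite{BBR}. For fixed $x$ and $g\in L^2(B)$, let $J_\eps g\in H^1(B)$ solve
\[
\int_B(J_\eps g)\,\phi+\eps\int_BA\nabla_vJ_\eps g\cdot\nabla_v\phi=\int_Bg\,\phi\qquad\text{for all }\phi\in H^1(B).
\]
The operator $J_\eps$ is symmetric and preserves order, constants and integrals. So it extends to a contraction of $L^1(\Omega)$, and $J_\eps g\to g$ in $L^1(\Omega)$ as $\eps\to0$.

Choose $\eps_n\le1/n$ so that $J=J_{\eps_n}$ satisfies $\|(J-1)(v_1\partial_x\bar f_n)\|_{L^1}\le1/n$, and likewise for $\underline f_n$. Put
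\[
\gamma_n=\big(\|r_n\|_{L^1}+\|\underline r_n\|_{L^1}+1/n\big)^{1/2},
\]
so that $\gamma_n\to0$.

\begin{lemma}[Approximate solutions between the barriers]\label{lem:approx}
There is $f_n$ with values in $[f_-,f_+]$ such that
\begin{equation}\label{eq:scheme}
\gamma_n(f_n-f_*)+v_1\partial_xf_n=\frac{J-1}{\eps_n}\,\varphi_n(f_n)\quad\text{in }\Omega
\end{equation}
and $f_n(\pm1,v)=f_\pm$ for $\pm v_1<0$. It satisfies
\[
\int_\Omega(f_n-\bar f_n)_+\le\gamma_n,\qquad\int_\Omega(\underline f_n-f_n)_+\le\gamma_n .
\]
\end{lemma}

\begin{proof}
\textbf{Existence.}
Given $g$ with values in $[f_-,f_+]$, solve for each $v$ with $v_1\ne0$ the ordinary differential equation
\[
(\gamma_n+\eps_n^{-1})f+v_1\partial_xf=\gamma_nf_*+\eps_n^{-1}\big(g-\varphi_n(g)+J\varphi_n(g)\big)
\]
with the stated inflow value. Both $\varphi_n$ and $y\mapsto y-\varphi_n(y)$ are non-decreasing. So the map $g\mapsto f$ preserves order, and it keeps values in $[f_-,f_+]$. Its iterates starting from the constant $f_-$ increase. By dominated convergence in Duhamel's formula, their limit $f_n$ solves \eqref{eq:scheme}.

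\smallskip\noindent\textbf{Comparison.}
The function $\bar u_n$ is constant near $\partial B$, and it is constant for $x>0$. We may therefore test Proposition~\ref{prop:barrier}(3) with $J\phi$, for any bounded $\phi\ge0$. This gives
\[
\int_B\phi\,\frac{J-1}{\eps_n}\bar u_n=-\int_BA\nabla_v\bar u_n\cdot\nabla_vJ\phi\le\int_B\phi\,J(v_1\partial_x\bar f_n+r_n).
\]
Hence $\eps_n^{-1}(J-1)\bar u_n\le v_1\partial_x\bar f_n+r_n'$, with $\|r_n'\|_{L^1}\le\gamma_n^2$. Let $g=\varphi_n(f_n)-\bar u_n$. Since $f_*\le\bar f_n$,
\[
\gamma_n(f_n-\bar f_n)+v_1\partial_x(f_n-\bar f_n)\le\eps_n^{-1}(Jg-g)+r_n' .
\]
Integrate over $E=\{f_n>\bar f_n\}$. The transport term is non-negative, because $f_n\le\bar f_n$ on the inflow boundary. Moreover $\int_EJg\le\int_\Omega Jg_+=\int_\Omega g_+=\int_Eg$. We obtain $\gamma_n\int(f_n-\bar f_n)_+\le\gamma_n^2$. The lower barrier is treated in the same way.
\end{proof}

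\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Put $u_n=\varphi_n(f_n)$ and $\tilde u_n=Ju_n$. The right-hand side of \eqref{eq:scheme} equals $\nabla_v\cdot(A\nabla_v\tilde u_n)$, with zero flux on $\partial B$.

\smallskip\noindent\textbf{Entropy identity.}
Let $h$ be Lipschitz and non-decreasing. Let $\Phi_n$ and $\Phi$ be the primitives of $h\circ\varphi_n$ and $h\circ\varphi$ that vanish at $f_-$. Multiplying \eqref{eq:scheme} by $h(u_n)$ gives
\begin{multline}\label{eq:ent-n}
v_1\partial_x\Phi_n(f_n)+A\nabla_v\tilde u_n\cdot\nabla_vh(\tilde u_n)+\eps_n^{-1}\big(h(\tilde u_n)-h(u_n)\big)(\tilde u_n-u_n)\\
=\nabla_v\cdot\big(h(\tilde u_n)A\nabla_v\tilde u_n\big)+\gamma_nh(u_n)(f_*-f_n).
\end{multline}
Take $h(s)=s$ and integrate over $\Omega$. The boundary terms are bounded, so
\begin{equation}\label{eq:bounds-n}
\|\nabla_v\tilde u_n\|_{L^2}^2+\eps_n^{-1}\|\tilde u_n-u_n\|_{L^2}^2\le C .
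\end{equation}
In particular $\tilde u_n-\varphi(f_n)\to0$ in $L^2$.

\smallskip\noindent\textbf{Strong convergence of the temperature.}
Along a subsequence, $f_n\rightharpoonup f$ weakly-$*$ in $L^\infty$. Put $u=\varphi(f)$ and let $\chi\in C_c^\infty(\Omega)$. Regard $\chi f_n$ as a function of $(t,x_1,x_2,v)$ with $x_1=x$, and multiply it by a test function of $(t,x_2)$. By \eqref{eq:scheme} and \eqref{eq:bounds-n}, Lemma~\ref{lem:compact} applies. Thus $\psi_\rho*_v(\chi(f_n-f))\to0$ in $L^1$ for each $\rho$. By \eqref{eq:bounds-n} again,
\[
\int\chi^2(f_n-f)\tilde u_n=\int\psi_\rho*_v\big(\chi(f_n-f)\big)\,\chi\tilde u_n+O(\rho)
\]
uniformly in $n$. So the left-hand side tends to zero. Since $\varphi$ is non-decreasing and $1$-Lipschitz,
\[
\int\chi^2|\varphi(f_n)-u|^2\le\int\chi^2(f_n-f)(\varphi(f_n)-u)\longrightarrow0 .
\]
Therefore $\varphi(f_n)$, $u_n$ and $\tilde u_n$ converge to $u$ in $L^2(\Omega)$, and $\nabla_v\tilde u_n\rightharpoonup\nabla_vu$ in $L^2(\Omega)$.

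\smallskip\noindent\textbf{The limit is an entropy solution.}
We have $\Phi_n\to\Phi$ uniformly, and
\[
|\Phi(f_n)-\Phi(f)-h(u)(f_n-f)|\le\|h'\|_{L^\infty}|f_n-f|\,|\varphi(f_n)-u| .
\]
So $\Phi_n(f_n)\rightharpoonup\Phi(f)$. The flux in \eqref{eq:ent-n} converges weakly to $h(u)A\nabla_vu$. The second term equals $A\nabla_vg(\tilde u_n)\cdot\nabla_vg(\tilde u_n)$ with $g'=\sqrt{h'}$, so its integral against a non-negative test function is weakly lower semicontinuous. The third term is non-negative, and the last one tends to zero. This proves \eqref{eq:entropy} with $S=0$.

\smallskip\noindent\textbf{Conclusion.}
By Lemma~\ref{lem:approx}, $\int(u_n-\bar u_n)_+\le\gamma_n\to0$. Proposition~\ref{prop:barrier}(1) then gives $u\le a+C|v|^3/|x|$ for $x<0$. The bound for $x>0$ follows from the lower barrier.

In dimension $d\ge2$, regard $f$ as a function of $(x_1,v_1,v_2)$ only, and complete $A$ by the identity in the variables $v_3,\dots,v_d$. This is an entropy solution in $Q_1$, and it satisfies \eqref{eq:pinch}.
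\end{proof}

\subsection{Proof of the dichotomy}

\begin{proof}[Proof of Corollary~\ref{cor:iff} and Theorem~\ref{thm:stefan}]
If there is no facing pair, Theorem~\ref{thm:cont} applies. Otherwise there are finitely many, and we choose one, $a<b$, with $b-a$ minimal. Suppose that $\beta$ is not Lipschitz near some $c\in(a,b)$. Since $\beta$ is piecewise power-like, $c$ then fails to be regular from above or from below. So $(c,b)$ or $(a,c)$ is a shorter facing pair, which is impossible. Hence $\beta$ is locally Lipschitz on $(a,b)$.

As $a$ is not regular from above, (J) or (P) holds to its right. The same is true to the left of $b$, and Theorem~\ref{thm:disc} applies. This proves the corollary. The graph \eqref{eq:stefan} is piecewise power-like, and it has a facing pair exactly when $\ell\ge2$. Together with Theorem~\ref{thm:cont} for $d=1$, this proves Theorem~\ref{thm:stefan}.
\end{proof}

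\appendix

\section{Construction of the phase function}

\begin{proof}[Proof of Lemma~\ref{lem:W}]
\textbf{Case (P).}
Let $\alpha=3/(1-q)>3$, $\kappa=10\alpha^2$ and
\[
W=\eta Z,\qquad Z=\xi^\alpha(2-\cos\theta),
\]
where $\eta>0$ satisfies $22\alpha\eta^{1-q}\le c_1$. Then $W>0$, $W_\sigma=\alpha W$, and (a) holds. Since $3+\alpha q=\alpha$,
\[
\cL W=\eta\alpha^2\xi^\alpha(2+9\cos\theta),\qquad
\xi^3W^{q-1}W_\sigma=\alpha\eta^q\xi^\alpha(2-\cos\theta)^q .
\]
We have $2+9\cos\theta\le11$ everywhere, and $2+9\cos\theta<-1$ for $|\theta|>2$. This gives (b).

\smallskip\noindent\textbf{Case (J): the function $Z$.}
Let $\kappa=16$ and $Z=\xi^5-\xi^4\cos\theta$. Then
\[
Z_\sigma=4Z+\xi^5,\qquad \cL Z=25\xi^5,\qquad |\nabla Z|^2=\xi^8\big(25\xi^2-40\xi\cos\theta+16\big).
\]
Let $m(z)=\min(z^{-3/4},z^{-6/5})$, which is integrable on $(0,\infty)$. We claim that
\begin{equation}\label{eq:ratio}
\frac{\cL Z}{|\nabla Z|^2}\le\frac1{1+Z}+C_2\,m(Z)\qquad\text{on }\{Z>0\}=\{\cos\theta<\xi\}.
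\end{equation}
If $\xi\le1$, then $|\nabla Z|^2\ge\xi^8(16-15\xi^2)\ge\xi^8$ and $Z\le2\xi^4\le2$. So the ratio is at most $25\xi^{-3}\le Cm(Z)$.

If $\xi\ge1$, then $|\nabla Z|^2\ge\xi^8(5\xi-4)^2$, so the ratio is at most $\xi^{-5}+C\xi^{-6}$. Also $1+Z\le\xi^5(1+2/\xi)$. Hence $\xi^{-1}\le C(1+Z)^{-1/5}$ and $\xi^{-5}\le(1+Z)^{-1}+C(1+Z)^{-6/5}$. This proves \eqref{eq:ratio}.

\smallskip\noindent\textbf{Case (J): the set $\{W>0\}$.}
As in Hopf's barrier construction, we make $Z$ superharmonic by a concave change of variable. Let $\eta=L/32$. Put $\Psi(z)=\eta z$ for $z\le0$, and
\[
\Psi'(z)=\frac\eta{1+z}\exp\Big(-(C_2+1)\int_0^zm\Big)\qquad\text{for }z>0 .
\]
Then $\Psi'$ is locally absolutely continuous, and $\Psi(z)\to\infty$ as $z\to\infty$. So $W=\Psi(Z)$ satisfies (a).

On $\{0<W\le w_*\}$ the functions $Z$ and $\xi$ are bounded, and $\Psi'(Z)$ is bounded above and below. Hence $W_\sigma\ge4Z\Psi'(Z)\ge cW$. By \eqref{eq:ratio},
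\[
\cL W\le-\Psi'(Z)\,m(Z)\,|\nabla Z|^2\le-m(Z)Z_\sigma W_\sigma\le0 .
\]
For $|\theta|>2$ we have $Z\ge\frac25\xi^4$, so that $m(Z)Z_\sigma\ge cZ^{1/4}\ge c'\xi^3$. Since $q=1$, this proves (b).

\smallskip\noindent\textbf{Case (J): the set $\{W<0\}$.}
Here $W=\eta Z$ and $\xi<\cos\theta$. So $\xi<1$, $|\theta|<\pi/2$ and $\cL W=25\eta\xi^5\le C_0\xi^3$. We also have $|\nabla Z|^2\le16\xi^8$, and $\frac12\le P_1\le2$ by \eqref{eq:P}. Therefore
\[
L^{-1}|\nabla W|^2\le\tfrac12\eta\xi^8,\qquad
\xi^3P_1W_\sigma=\xi^3P_1\big(\eta\xi^5-4|W|\big)\ge\tfrac12\eta\xi^8-8\xi^3|W| .
\]
This gives (c).
\end{proof}

\end{document}
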